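# The Breakdown of Fermi Liquid Theory on a Critical Fermi Surface Patch in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a curved patch of a two-dimensional Fermi surface coupled to a boson of mass $m$, at zero temperature and in infinite volume. The coupling $g$ and the number of flavors are arbitrary. For $m=0$, we prove that the spectral weight at energies below $\omega$ is spread over a strip around the Fermi surface whose width is of order $\omega^{2/3}$, with matching upper and lower bounds. There is no quasiparticle pole, and the momentum distribution is continuous. For $m>0$, we prove Fermi liquid behavior with the exact quasiparticle weight $Z=(1+g^2/(4\pi m))^{-1}$. The proof treats the direction normal to the Fermi surface as time and uses the exact commutation relations of the particle–hole currents. It requires no small parameter.

Key words: non-Fermi liquid, Fermi surface, bosonization, Landau damping, current algebra

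## 1 Introduction and Main Results

Bosonization has become a precise tool for interacting Fermi gases. It gives the correlation energy in the 3d mean-field regime [BNPSS21, CHN24], and Casadei and Lill [CL26] extended it to two dimensions, where the relative coupling is of order one. For energy asymptotics in the thermodynamic limit, see [BLPS26, GMB26]. The patch construction in [CL26] treats each patch as flat and discards a belt of particle–hole pairs whose momentum is almost tangent to the Fermi surface. These pairs contribute little to the energy. They are nevertheless expected to decide a more basic question: whether the gas is a Fermi liquid at all.

Two-dimensional Fermi liquids have been constructed for weak short-range interactions [DR00, FKT04]. Failures of Fermi liquid theory have been established for Fermi surfaces with flat pieces [AMR05, Mas08]. For a curved Fermi surface, the main mechanism proposed in physics is the exchange of a massless boson, such as a gauge field or a critical order parameter. The tangential pairs damp the boson, and the fermion is predicted to acquire a self-energy of order $\omega^{2/3}$ [HLR93, Pol94, AIM94].

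This prediction has no small parameter behind it. Lee [Lee09] showed that even the theory of a single patch stays strongly coupled for a large number of flavors. Sur and Lee [SL14] argued that its exponents are nevertheless exact, because the diagrams of its Wilsonian effective action are ultraviolet finite. Bosonized descriptions were proposed in [DDMS22, RB22]. To our knowledge, none of these arguments gives a mathematical bound on the full Green function.

In this article we prove the $\omega^{2/3}$ law for the one-patch theory of [Lee09]. Its Euclidean Lagrangian is

$$
\sum_{\sigma=1}^N\bar\psi_\sigma\big(\partial_\tau-i\partial_x-\partial_y^2+\phi\big)\psi_\sigma+\frac1{2g^2}\big((\partial_y\phi)^2+m^2\phi^2\big),\qquad g>0,\quad m\ge0 . \tag{1.1}
$$

If $(k,p)$ is the momentum conjugate to $(x,y)$, the Fermi surface is the parabola $k+p^2=0$. A shear symmetry relates all its points, so we work at $p=0$, where $k$ is the distance to the Fermi surface.

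In Section 2 we define the zero-temperature, infinite-volume Green function $G(\omega,k)$. We will show that

$$
G(\omega,k)=\int\frac{\mathcal A_k(dE)}{E-i\omega},\qquad \omega>0, \tag{1.2}
$$

with a probability measure $\mathcal A_k$, the *spectral function*. Free fermions have $\mathcal A_k=\delta_k$. We study the *momentum distribution* and the *line shape at energy $\omega$*,

$$
\mathfrak n(k):=\mathcal A_k((-\infty,0)),\qquad \nu_\omega(dk):=\frac{1}{2\omega}\,\mathcal A_k([-\omega,\omega])\,dk . \tag{1.3}
$$

The latter turns out to be a probability measure. For free fermions it is uniform on $[-\omega,\omega]$.

**Theorem 1.1 (Non-Fermi liquid at the critical point).** *Let $m=0$, $g>0$ and $N\ge1$, and set $\Gamma:=(g^2\omega)^{2/3}$. There is a constant $C$, depending only on $N$, such that for all $0<\omega\le g^4$, all $t>0$ and all intervals $I$,*

$$
\nu_\omega\big(|k|>t\Gamma\big)\le Ct^{-1/4},\qquad \nu_\omega(I)\le C\big(|I|/\Gamma\big)^{1/16}. \tag{1.4}
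$$

*Moreover,*

$$
\sup_{k\in\mathbb R}\ \omega|G(\omega,k)|\le C(\omega/g^4)^{1/48}. \tag{1.5}
$$

*In particular, no $\mathcal A_k$ has an atom at zero energy, and $\mathfrak n$ is Hölder continuous on $\mathbb R$.*

**Theorem 1.2 (Fermi liquid away from the critical point).** *Let $m>0$, $g>0$ and $N\ge1$, and set $Z:=(1+g^2/(4\pi m))^{-1}$. There is a constant $C=C(m,g,N)$ such that for all $\omega>0$ and $k\in\mathbb R$,*

$$
\Big|G(\omega,k)-\frac1{k-i\omega/Z}\Big|\le C\omega^{-8/9}. \tag{1.6}
$$

*The momentum distribution is continuous for $k\neq0$, and $\mathfrak n(0^-)-\mathfrak n(0^+)=Z$.*

*Proof.* Both theorems follow from Propositions 6.1–6.3, as shown in Section 6.4. ∎

**Remarks.**

1. *The exponent is sharp.* By (1.4), an interval of length $C'\Gamma$ carries 99% of the weight, while no interval of length $c'\Gamma$ carries more than 1%. Thus the dynamical exponent is $3/2$. The rescaled line shapes are tight as $\omega\to0$, and all their limits are non-atomic. The bounds (1.4) also hold for $m>0$ in the critical window $m^3/g^2\le\omega\le g^4$.

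2. *Main ideas.* With $x$ as time, the theory has a transfer operator $\omega+iA+B$. Here $A$ encodes the curvature of the patch and $B\ge0$ is the interaction. The operator $B$ only damps the total density of the patch. Through $A$, we transfer this damping to the density near a single point of the Fermi surface (Section 4). This is how Landau damping enters, and it bounds the width from below. At $m=0$, a bare fermion has infinite $B$-expectation. We dress it with a neutralizing cloud of pairs (Section 5), which bounds the width from above.

3. *Borrowed ideas.* Using the chiral direction as time is familiar from the chiral metal [BFZ97]. The description of a patch by one-dimensional fermions appears in [SL14], and current algebra for chiral metals in [LM22]. Section 4 is in the spirit of hypocoercivity [Vil09], and Section 5 in that of the Bloch–Nordsieck dressing [BN37].

4. *What is not proved.* The model (1.1) is chiral. A closed Fermi surface also has an antipodal patch [MS10], which we do not treat. We determine the width of the line, but not the pointwise law $|G(\omega,0)|\sim\omega^{-2/3}$. The exponents $1/4$, $1/16$, $1/48$ and $8/9$ are not optimized. Finally, two cutoffs are removed by compactness. The theorems hold for every limit point, and we do not prove that it is unique.

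Section 2 defines the model and states the transfer operator formula, which is proved in Appendix A. Section 3 contains a priori bounds on currents. Sections 4 and 5 contain the two main constructions, and Section 6 concludes.

## 2 Mathematical Definitions

### 2.1 The functional integral

Let $\beta$, $L$ and $\ell$ be the periods in $\tau$, $x$ and $y$. Fermions are antiperiodic in $\tau$ and $x$. We keep the modes $\psi_{\omega p\sigma}(x)$ with

$$
\omega\in\tfrac{2\pi}\beta(\mathbb Z+\tfrac12),\quad|\omega|\le\Lambda_F,\qquad p\in P:=\tfrac{2\pi}\ell\mathbb Z\cap[-\Lambda,\Lambda].
$$

For the boson we keep frequencies $|\nu|\le\Lambda_B$ and momenta $q\in\frac{2\pi}\ell\mathbb Z\setminus\{0\}$. Integrating it out gives the action

$$
\int_0^L\Big[\sum_{\omega,p,\sigma}\bar\psi_{\omega p\sigma}(-i\omega-i\partial_x+p^2)\psi_{\omega p\sigma}-\frac1{2\beta\ell}\sum_{\nu,q}\frac{g^2}{q^2+m^2}\,\varrho_{\nu,q}\,\varrho_{-\nu,-q}\Big]dx, \tag{2.1}
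$$

where $\varrho_{\nu,q}:=\sum\bar\psi_{\omega-\nu,p+q,\sigma}\psi_{\omega p\sigma}$, summed over retained modes.

The Grassmann integrals are defined by their power series in $g^2$, which are entire (Appendix A). At coinciding $x$, the propagator is the mean of its one-sided limits. We take $\Lambda_F$ large at fixed $\Lambda_B$. The one-loop polarization then has no static part, as in [Lee09], so $m=0$ is the critical point.

### 2.2 Currents

Let $a_{s,p,\sigma}$, with $s\in\mathbb Z+\frac12$, $p\in P$ and $1\le\sigma\le N$, satisfy the canonical anticommutation relations. In the vacuum $\Omega$, exactly the modes with $s<0$ are filled. Colons denote normal ordering relative to $\Omega$, and $\mathcal N$ counts particles and holes. For a matrix $h$ on $\ell^2(P)$ and $n\in\mathbb Z$, set

$$
J_n(h):=\sum h(p',p):\!a^*_{s-n,p',\sigma}a_{s,p,\sigma}\!:\ ,\qquad \mathcal L(h):=\sum s\,h(p',p):\!a^*_{s,p',\sigma}a_{s,p,\sigma}\!:\ .
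$$

Then $\mathcal L(h)\ge0$ for $h\ge0$. We call the eigenvalues of $\mathcal L(1)$ *levels*. Each level is finite-dimensional, and $J_n(h)$ lowers the level by $n$. We have $J_n(h)^*=J_{-n}(h^*)$ and $J_n(h)\Omega=0$ for $n\ge0$. The currents satisfy (see [CR87])

$$
[J_n(h),J_{n'}(h')]=J_{n+n'}([h,h'])+Nn\,\delta_{n+n',0}\operatorname{tr}(hh'). \tag{2.2}
$$

For distinct particle modes $i$, duality and the Cauchy–Schwarz inequality give

$$
\Big\|\sum_ia_i^*\Psi_i\Big\|^2\le\sum_i\|(\mathcal N+1)^{1/2}\Psi_i\|^2 . \tag{2.3}
$$

We identify functions of $p$ with diagonal matrices. The shift $S_q$ maps $|p\rangle$ to $|p+q\rangle$ if $p+q\in P$, and to zero otherwise.

Fix a level $r\in\mathbb N_0+\frac12$. We write $\alpha=(n,q)$ with $0\le n<r$ and $q\ne0$. The measure $d\alpha$ gives each such index the mass $1/(r\ell)$, or half of it if $n=0$. Define

$$
\rho_\alpha:=J_n(S_q),\qquad A:=J_0(p^2),\qquad B:=\int D(q)\,\rho_\alpha^*\rho_\alpha\,d\alpha,\qquad e:=a^*_{r,0,1}\Omega . \tag{2.4}
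$$

Note that $Ae=0$. We set $\|\Psi\|_B:=\langle\Psi,B\Psi\rangle^{1/2}$.

### 2.3 The Green function

**Proposition 2.1 (Transfer operator).** *Let $D(q)=g^2\omega/(2\pi(q^2+m^2))$.*

*(a) Let $\omega=2\pi r/\beta\le\Lambda_B$ and let $\Lambda_F$ be large. Then $\langle\psi_{\omega01}(x)\bar\psi_{\omega01}(0)\rangle$ converges as $L\to\infty$, and the Fourier transform of the limit is*

$$
G_r(\omega,k)=i\big\langle e,(\omega+ik+iA+B)^{-1}e\big\rangle . \tag{2.5}
$$

*(b) Formula (2.5) defines an analytic function on $\{\operatorname{Re}\omega>0,\ \operatorname{Im}k<\operatorname{Re}\omega\}$. It satisfies $\operatorname{Im}G_r\ge0$ and $|G_r|\le(\operatorname{Re}\omega-\operatorname{Im}k)^{-1}$, and it converges locally uniformly as $r\to\infty$.*

At fixed $\omega$, the limit $r\to\infty$ is the zero-temperature limit.

**Definition 2.2.** The *Green function* $G$ is any locally uniform limit point of $\lim_{r\to\infty}G_r$ as first $\Lambda\to\infty$ and then $\ell\to\infty$.

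Limit points exist by Montel's theorem. From now on $\omega$ is real and positive, unless stated otherwise.

We may measure $p,q,\Lambda$ and $1/\ell$ in an arbitrary unit $\kappa>0$. Then

$$
G_r=i\kappa^{-2}\langle e,\Phi\rangle,\qquad \Phi:=(\varepsilon+i\xi+iA+B)^{-1}e, \tag{2.6}
$$

where $\varepsilon>0$ and $\xi\in\mathbb R$, and

$$
\varepsilon+i\xi=\frac{\omega+ik}{\kappa^2},\qquad D(q)=\frac{\lambda}{q^2+\mu^2},\qquad\lambda=\frac{g^2\omega}{2\pi\kappa^3},\qquad\mu=\frac m\kappa . \tag{2.7}
$$

We work in these units and assume $\ell\ge4\pi$, $\Lambda\ge2$ and $r\ge\frac32$. Constants $C$ depend only on $N$ unless indicated.

## 3 A Priori Estimates

The equation for $\Phi$ gives $\varepsilon\|\Phi\|^2+\|\Phi\|_B^2=\operatorname{Re}\langle\Phi,e\rangle\le\|\Phi\|$. Hence

$$
\|\Phi\|\le\varepsilon^{-1},\qquad\|\Phi\|_B\le\varepsilon^{-1/2}. \tag{3.1}
$$

We also need bounds on currents that do not depend on the number of excitations. They come from Kronig's identity [Kro35, Hal81]. For a single channel $(c_s)$ with currents $j_n=\sum_s:\!c^*_{s-n}c_s\!:$, it states that

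$$
\sum_s s:\!c_s^*c_s\!:\ =\tfrac12j_0^2+\sum_{n\ge1}j_n^*j_n . \tag{3.2}
$$

For a function $F$ on $\mathbb R$, let $\|F\|_*^2:=\sum_{j\in\mathbb Z}\sup_{[j,j+1)}|F|^2$. Translating $F$ changes this norm by at most a factor $\sqrt2$.

**Lemma 3.1 (Bounds on currents).** *Let $\Psi$ have level at most $r$. For every matrix $h$, with trace norm $\|h\|_1$,*

$$
\frac1r\sum_{n\ge0}\|J_n(h)\Psi\|^2\le C\|h\|_1^2\|\Psi\|^2 . \tag{3.3}
$$

*If $I$ is an interval of length at most $1$ and the functions $F_q$ are $C^1$ in $q\in I$, then*

$$
\frac1{r\ell}\sum_{q\in I\cap\frac{2\pi}\ell\mathbb Z}\ \sum_{n\ge0}\|J_n(S_qF_q)\Psi\|^2\le C\sup_{q\in I}\big(\|F_q\|_*^2+\|\partial_qF_q\|_*^2\big)\|\Psi\|^2 . \tag{3.4}
$$

*Proof.* Write $\mathcal L_\Psi(h)=\langle\Psi,\mathcal L(h)\Psi\rangle$. Applying (3.2) to the channel $f$ of each flavor gives

$$
\sum_{n\ge0}\|J_n(|f\rangle\langle f|)\Psi\|^2\le2N\|f\|^2\mathcal L_\Psi(|f\rangle\langle f|).
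$$

Polarizing for unit vectors and then rescaling, we obtain

$$
\sum_{n\ge0}\|J_n(|f\rangle\langle f'|)\Psi\|^2\le C\|f'\|^2\mathcal L_\Psi(|f\rangle\langle f|)+C\|f\|^2\mathcal L_\Psi(|f'\rangle\langle f'|). \tag{3.5}
$$

The singular value decomposition now gives (3.3).

For (3.4), first let $F$ be independent of $q$ and supported in $[j,j+1)$. Let $f$ be the indicator function of $P\cap([j,j+1)+I)$, and set

$$
h_y:=e^{-ipy}\,|f\rangle\langle\bar F|\,e^{ipy}.
$$

For $q\in I$, the coefficient of $e^{-iqy}$ in $h_y$ is $S_qF$. By Parseval's identity,

$$
\sum_{q\in I}\|J_n(S_qF)\Psi\|^2\le\frac1\ell\int_0^\ell\|J_n(h_y)\Psi\|^2\,dy .
$$

Now apply (3.5). The $y$-average of $e^{-ipy}|f\rangle\langle f|e^{ipy}$ is the diagonal matrix $|f|^2$, and similarly for $\bar F$. Also, $\|f\|^2\le C\ell$ and $\|F\|^2\le C\ell\sup|F|^2$. So the left side of (3.4) is at most $C\sup|F|^2\,l_j$, where

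$$
l_j:=r^{-1}\mathcal L_\Psi\big(f+1_{[j,j+1)}\big),\qquad\sum_jl_j\le C\|\Psi\|^2 .
$$

For a general $q$-independent $F$, split it into unit intervals and use the triangle and Cauchy–Schwarz inequalities. For $q$-dependent profiles, write $F_q=F_{q_0}+\int_{q_0}^q\partial_cF_c\,dc$ and use Minkowski's inequality. ∎

## 4 Filtered Currents

The operator $B$ controls $\rho_\alpha\Phi$, which involves pairs along the whole patch. We now isolate the pairs near $p=0$. For $0<\gamma\le1$ with $\gamma\ell\ge1$, and for $n\ge1$, define

$$
\eta(p):=\frac\gamma{\gamma+ip},\qquad J_\alpha:=J_n(S_q\eta),\qquad u_\alpha:=J_\alpha\Phi,\qquad w_\alpha:=a^*_{r-n,q,1}\Omega .
$$

For $|q|\le\Lambda$ we have $w_\alpha=J_\alpha e=\rho_\alpha e$. The filter satisfies

$$
\|\partial^j\eta\|_*\le C\gamma^{-j}\quad(j\le2),\qquad \sum_{p\in P}\eta(p)=\sum_{p\in P}|\eta(p)|^2\le C\gamma\ell . \tag{4.1}
$$

For a bounded set $Q$ of momenta, $\int_Q$ denotes the integral over $q\in Q$ and $n\ge1$. We always take $\Lambda$ so large that $Q\subset[-\Lambda,\Lambda]$. For families $v=(v_\alpha)$, we write $\|v\|^2=\int_Q\|v_\alpha\|^2d\alpha$ and $\|v\|_B^2=\int_Q\|v_\alpha\|_B^2d\alpha$.

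**Lemma 4.1 (Equation for the filtered current).** *We have*

$$
\big(\varepsilon+i\xi+i(A-q^2)\big)u_\alpha+2q\gamma\,(u_\alpha-\rho_\alpha\Phi)+J_\alpha B\Phi=w_\alpha . \tag{4.2}
$$

*Moreover, for every real function $c(q)$,*

$$
\Big|\int_Qc\,\langle w_\alpha,u_\alpha\rangle\,d\alpha-\langle e,\Phi\rangle\int_Qc\,d\alpha\Big|\le C\Big(\frac\gamma\ell\sum_{q\in Q}c(q)^2\Big)^{1/2}\|\Phi\| . \tag{4.3}
$$

*Proof.* We have $[p^2,S_q\eta]=S_q(q^2+2qp)\eta$ and $ip\eta=\gamma(1-\eta)$. So (2.2) gives

$$
i[A,J_\alpha]=iq^2J_\alpha+2q\gamma(\rho_\alpha-J_\alpha).
$$

Applying $J_\alpha$ to the equation for $\Phi$ yields (4.2).

Since $\eta(0)=1$, we have $J_\alpha^*w_\alpha=e+a^*_{r-n,q,1}J^*_\alpha\Omega$. The vector $J_\alpha^*\Omega$ has two excitations, and $\|J_\alpha^*\Omega\|^2\le Cn\gamma\ell$ by (2.2) and (4.1). By (2.3),

$$
\Big\|\int_Qc\,a^*_{r-n,q,1}J_\alpha^*\Omega\,d\alpha\Big\|^2\le\frac C{(r\ell)^2}\sum_{q\in Q}c(q)^2\sum_{n<r}n\gamma\ell\le\frac{C\gamma}\ell\sum_{q\in Q}c(q)^2 .
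$$

This proves (4.3). ∎

The remaining term in (4.2) is $J_\alpha B\Phi$. It has to be estimated although $\int D\,d\alpha$ diverges as $\ell\to\infty$ when $\mu=0$. This is possible because $J_\alpha$ carries no charge, so its commutator with a long-wavelength density is small.

**Lemma 4.2 (Interaction terms).** *Let $Q$ be an interval of length at most $1$ on which $D\le\lambda$. Let $\Lambda$ be large, depending on $\ell$ and $Q$. Then*

$$
\|u\|\le C\|\Phi\|,\qquad\|u\|_B\le C\|\Phi\|_B+C\lambda^{1/2}\gamma^{-1}\|\Phi\| . \tag{4.4}
$$

*For every family $v$ in which $v_\alpha$ has level $r-n$,*

$$
\Big|\int_Q\langle v_\alpha,J_\alpha B\Phi\rangle\,d\alpha\Big|\le C\|\Phi\|_B\big(\|v\|_B+\lambda^{1/2}\gamma^{-2}\|v\|\big). \tag{4.5}
$$

*Proof.* Let $d(q):=\min\{|q|,1\}$. Since $D\le\lambda q^{-2}$,

$$
\sum_{j\in\mathbb Z}\sup_{[j,j+1]}Dd^2\le C\lambda,\qquad\int Dd^2\,d\alpha\le C\lambda . \tag{4.6}
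$$

For $q\in Q$ and any $q'$, a direct computation gives

$$
[S_q\eta,S_{-q'}]=S_{q-q'}F_{q'}+E_{qq'},\qquad F_{q'}:=\eta(\cdot-q')-\eta,\qquad\|F_{q'}\|_*\le C\gamma^{-1}d(q'). \tag{4.7}
$$

The remainder $E_{qq'}$ comes from the cutoff. It has at most $C_Q\ell$ nonzero entries, each a value of $\eta$ at a point within distance $|q|$ of $\pm\Lambda$. Hence $\|E_{qq'}\|_1\le C_Q\ell/\Lambda$, uniformly in $q'$.

Below, $E_{qq'}$ can be estimated by (3.3) wherever we use (3.4) for the main term. Since $\int D\,d\alpha\le C\lambda\ell$, this adds $C_Q\lambda^{1/2}\ell^{3/2}/\Lambda$ to the factors $\lambda^{1/2}\gamma^{-1}$ and $\lambda^{1/2}\gamma^{-2}$. For large $\Lambda$ this is harmless, so we omit $E_{qq'}$.

**Proof of (4.4).** The first bound is (3.4). For the second, (2.2) and (4.7) give

$$
\rho_{\alpha'}u_\alpha=J_\alpha\rho_{\alpha'}\Phi-J_{n+n'}(S_{q+q'}F_{-q'})\Phi .
$$

For fixed $\alpha'$, apply (3.4) to the integral over $\alpha$. Then integrate against $D(q')\,d\alpha'$ and use (4.6).

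**Proof of (4.5).** We write

$$
J_\alpha B=\int D(q')\big(\rho_{\alpha'}^*J_\alpha\rho_{\alpha'}+[J_\alpha,\rho_{\alpha'}^*]\rho_{\alpha'}\big)\,d\alpha' .
$$

By the Cauchy–Schwarz inequality and (3.4), the first term contributes at most $C\|v\|_B\|\Phi\|_B$. In the second term,

$$
[J_\alpha,\rho_{\alpha'}^*]=J_{n-n'}(S_{q-q'}F_{q'})+Nn\,\delta_{\alpha,\alpha'}\operatorname{tr}(S_q\eta S_{-q}).
$$

The trace differs from the first sum in (4.1) by at most $C_Q\ell/\Lambda$, so it is bounded by $C\ell$. Its contribution is at most

$$
C\int_QD(q)\|v_\alpha\|\|\rho_\alpha\Phi\|\,d\alpha\le C\lambda^{1/2}\|v\|\|\Phi\|_B .
$$

For the current $J_{n-n'}$ we distinguish two cases.

*Case $n\ge n'$.* Fix $\alpha'$ and apply (3.4) to the vector $\rho_{\alpha'}\Phi$. With (4.6), the contribution is at most

$$
C\gamma^{-1}\|v\|\int D(q')d(q')\|\rho_{\alpha'}\Phi\|\,d\alpha'\le C\lambda^{1/2}\gamma^{-1}\|v\|\|\Phi\|_B .
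$$

*Case $n<n'$.* Fix $\alpha$ and move the current onto $v_\alpha$. Its adjoint is $d(q')J_{n'-n}(S_{q'-q}H_{q'})$, where

$$
H_{q'}(p):=\frac{\bar\eta(p-q)-\bar\eta(p-q+q')}{d(q')} .
$$

On each interval $q'\in[j,j+1]$, (4.1) gives $\|H_{q'}\|_*+\|\partial_{q'}H_{q'}\|_*\le C\gamma^{-2}$. So (3.4) and (4.6) yield

$$
\int_{n'>n}D(q')d(q')^2\|J_{n'-n}(S_{q'-q}H_{q'})v_\alpha\|^2\,d\alpha'\le C\lambda\gamma^{-4}\|v_\alpha\|^2 .
$$

By the Cauchy–Schwarz inequality, first in $\alpha'$ and then in $\alpha$, this case contributes at most $C\lambda^{1/2}\gamma^{-2}\|v\|\|\Phi\|_B$. ∎

## 5 Infrared Dressing

For $\mu=0$, we have $\|e\|_B^2=\lambda\ell/12$, which diverges with the volume. We construct a nearby vector whose charge is compensated at long distances.

**Lemma 5.1 (Dressed fermion).** *Let $\lambda\le1$ and $r\ge\ell$. There is $R_0=R_0(N)\geq1$ such that for each $R\ge R_0$, there is a vector $\chi$ of level $r$ with*

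$$
\|\chi-e\|\le CR^{-1/2},\qquad\|A\chi\|\le C,\qquad\|\chi\|_B^2\le CR . \tag{5.1}
$$

*Proof.* **Step 1: The cloud.** Let $\theta(p):=(1-|p|)_+$ and $R_j:=R\sqrt{r/j}$ for integers $1\le j<r$. If $R_j\le\ell$, set

$$
h_j(p',p):=\frac{\theta(p')\,\theta(R_j(p'-p))\,\theta(p)}{N\sum_{p''\in P}\theta(p'')^2}.
$$

Otherwise set $h_j:=0$. Since $\theta$ is a positive definite function, $h_j\ge0$ and $N\|h_j\|_1\le1$. In position space, $h_j$ is spread over a length $R_j$.

Because $\theta$ is Lipschitz, all $q\neq0$ satisfy

$$
|1-N\operatorname{tr}(h_jS_q)|\le C\,d(R_jq). \tag{5.2}
$$

This includes the case $R_j>\ell$, where $d(R_jq)=1$.

For a matrix-valued series $Y=\sum_{j\ge0}z^jY_j$, define

$$
J(Y):=\sum_jJ_{-j}(Y_j),\qquad |\!|\!|Y|\!|\!|:=\sum_j\|Y_j\|_{\rm S}+\Big(\sum_jj\|Y_j\|_{\rm HS}^2\Big)^{1/2}.
$$

Here $\|\cdot\|_{\rm S}$ is the largest absolute row or column sum. It dominates the operator norm. By $\sqrt{j+j'}\le\sqrt j+\sqrt{j'}$ and Young's inequality, $|\!|\!|\cdot|\!|\!|$ is submultiplicative. We use the same definition of $J(Y)$ when $Y$ contains negative powers of $z$.

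Set $X:=\sum_jz^jh_j/j$. The matrix $h_j$ has $O(\ell)$ nonzero rows and columns, each with $O(\ell/R_j)$ entries of size $O(1/\ell)$. For $|q|\le1$, the same holds for $[h_j,S_q]$, with entries of size $O(|q|/\ell)$. Since $\sum_j(jR_j)^{-1}\le2/R$, we get for all $q$

$$
|\!|\!|X|\!|\!|\le CR^{-1/2},\qquad|\!|\!|[X,S_q]|\!|\!|\le C\,d(q). \tag{5.3}
$$

**Step 2: Definition and norm of $\chi$.** For a bounded function $F(s,p)$, let $a^*(F):=\sum F(s,p)a^*_{s,p,1}$. Series act on $F$ by $(zF)(s,p)=F(s-1,p)$. Then $[J(Y),a^*(F)]=a^*(YF)$, and for power series $\|YF\|_\infty\le|\!|\!|Y|\!|\!|\,\|F\|_\infty$.

Let $F_0(s,p):=1_{s>0}\,\theta(p)$, and let $\mathsf P$ project onto level $r$ and total $y$-momentum $0$. Note that $\mathsf Pa^*(F_0)\Omega=e$. Define

$$
\chi:=\mathsf P\,e^{-J(X)}a^*(F_0)\Omega=\mathsf P\,a^*(e^{-X}F_0)\,e^{-J(X)}\Omega . \tag{5.4}
$$

Only finitely many terms contribute to each level, so all algebraic manipulations below are justified.

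We need two estimates. First, let $F$ be supported in $s>0$, and let $\mathsf P'$ fix the level and the momentum. In $\mathsf P'a^*(F)\Psi$, different modes $(s,p)$ act on mutually orthogonal components of $\Psi$. So (2.3) gives

$$
\|\mathsf P'a^*(F)\Psi\|\le\|F\|_\infty\|(\mathcal N+1)^{1/2}\Psi\| . \tag{5.5}
$$

Second, $J(X)$ is the sum of a number-preserving operator and a pair creation operator. They are controlled by the first and the second part of $|\!|\!|X|\!|\!|$, respectively. Thus $\|J(X)\Psi\|\le CR^{-1/2}\|(\mathcal N+2)\Psi\|$. If $\Psi$ has at most two excitations, it follows that $\|J(X)^j\Psi\|\le(CR^{-1/2})^j(j+1)!\,\|\Psi\|$. For $R\ge R_0$, summing over $j$ gives

$$
\|(\mathcal N+1)^2(e^{-J(X)}-1)\Psi\|\le CR^{-1/2}\|\Psi\| . \tag{5.6}
$$

By (5.3)–(5.6), we obtain $\|\chi-e\|\le CR^{-1/2}$ and $\|\mathcal N\chi\|\le C$. All excitations in $\chi$ have $|p|\le1$, so $\|A\chi\|\le\|\mathcal N\chi\|\le C$.

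**Step 3: Neutrality.** Let $n\ge1$, so that $\rho_\alpha=J(z^{-n}S_q)$. Iterating (2.2) gives

$$
e^{J(X)}\rho_\alpha e^{-J(X)}=J\big(z^{-n}(S_q+T)\big)+c,\qquad T:=\sum_{i\ge1}\frac{\operatorname{ad}_X^iS_q}{i!},
$$

with the scalar

$$
c=-N\sum_{i\ge1}\frac1{i!}\sum_{j=1}^n\operatorname{tr}\Big(h_j\big(\operatorname{ad}_X^{i-1}S_q\big)_{n-j}\Big).
$$

By (5.3), $|\!|\!|T|\!|\!|\le Cd(q)$. The term $i=1$ of $c$ equals $-N\operatorname{tr}(h_nS_q)$. The remaining terms sum to $O(d(q))$, by (5.3) and $N\|h_j\|_1\le1$. So (5.2) gives $|c+1|\le Cd(R_nq)$.

We now apply the conjugated operator to $a^*(F_0)\Omega$, using $\rho_\alpha\Omega=0$. The result is $a^*(F_1)\Omega+a^*(F_0)\Psi_1$, where

$$
F_1:=1_{s>0}\big(z^{-n}(S_q+T)F_0+cF_0\big),\qquad\Psi_1:=J(z^{-n}T)\Omega .
$$

For $s>0$ we have $(z^{-n}S_qF_0)(s,p)=\theta(p-q)$. This cancels $cF_0$ to leading order, and therefore

$$
\|F_1\|_\infty\le Cd(R_nq).
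$$

The vector $\Psi_1$ has two excitations, and

$$
\|\Psi_1\|^2=N\sum_{j>n}(j-n)\|T_j\|^2_{\rm HS}\le Cd(q)^2 .
$$

Let $\mathsf P'$ project onto level $r-n$ and momentum $q$. Then

$$
\rho_\alpha\chi=\mathsf P'a^*(e^{-X}F_1)e^{-J(X)}\Omega+\mathsf P'a^*(e^{-X}F_0)e^{-J(X)}\Psi_1 .
$$

So (5.5) and (5.6) give $\|\rho_\alpha\chi\|\le Cd(R_nq)$.

For $n=0$ we simply use $\|\rho_\alpha\chi\|\le\|\mathcal N\chi\|\le C$. Altogether,

$$
\|\chi\|_B^2\le\frac C{r\ell}\sum_{1\le n<r}\sum_{q\ne0}\min\{R_n^2,q^{-2}\}+\frac{C\ell}r\le\frac Cr\sum_{1\le n<r}R_n+C\le CR .\qquad∎
$$

## 6 Proof of Theorems 1.1 and 1.2

We prove three bounds on $\langle e,\Phi\rangle$. Each holds once $\ell$ is large and then $\Lambda$ and $r$ are large. Each therefore passes to every Green function in Definition 2.2.

### 6.1 Lower bound on the width

**Proposition 6.1.** *Let $m^3\le g^2\omega$. For all $k\in\mathbb R$ and $t\ge0$,*

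$$
(\omega+t)\,|G(\omega,k-it)|\le C\big((\omega+t)/\Gamma\big)^{1/16}.
$$

*Proof.* Choose $\kappa=(g^2\omega)^{1/3}$. Then $\kappa^2=\Gamma$, $\lambda=1/(2\pi)$, $\mu\le1$ and $\varepsilon=(\omega+t)/\Gamma$. We must show $\varepsilon|\langle e,\Phi\rangle|\le C\varepsilon^{1/16}$. By (3.1), we may assume $\varepsilon\le1$.

Take $Q=[1,2]$. There $\lambda/5\le D\le\lambda$, so $\|\rho\Phi\|\le C\|\Phi\|_B$. Pair (4.2) with $u_\alpha$, take the real part and integrate over $Q$. With (4.5) we obtain

$$
2\gamma\|u\|^2\le4\gamma\|u\|\|\rho\Phi\|+\|u\|\|w\|+C\|\Phi\|_B\big(\|u\|_B+\gamma^{-2}\|u\|\big).
$$

We have $\|w\|\le C$. By (3.1) and (4.4), the right side is at most $C\gamma^{-2}\varepsilon^{-3/2}$. Hence

$$
\varepsilon\|u\|\le C\gamma^{-3/2}\varepsilon^{1/4}.
$$

Now use (4.3) with $c=1$. Since $\int_Qd\alpha$ is bounded below,

$$
\varepsilon|\langle e,\Phi\rangle|\le C\varepsilon\|u\|+C\gamma^{1/2}\le C\gamma^{-3/2}\varepsilon^{1/4}+C\gamma^{1/2}.
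$$

The choice $\gamma=\varepsilon^{1/8}$ completes the proof. ∎

### 6.2 Upper bound on the width

**Proposition 6.2.** *For all $m\ge0$ and $t\ge0$,*

$$
\big|(\omega+t)\,G(\omega,-it)-i\big|\le C\big(\Gamma/(\omega+t)\big)^{1/4}.
$$

*Proof.* Use the same unit $\kappa$, now with $\xi=0$. We must show $|\varepsilon\langle e,\Phi\rangle-1|\le C\varepsilon^{-1/4}$. By (3.1), we may assume $\varepsilon\ge R_0^2$.

Pair the equation for $\Phi$ with the vector $\chi$ of Lemma 5.1:

$$
\langle\chi,e\rangle=\varepsilon\langle\chi,\Phi\rangle+i\langle A\chi,\Phi\rangle+\langle\chi,B\Phi\rangle .
$$

By (3.1) and (5.1),

$$
|\varepsilon\langle e,\Phi\rangle-1|\le2\|\chi-e\|+\varepsilon^{-1}\|A\chi\|+\varepsilon^{-1/2}\|\chi\|_B\le C\big(R^{-1/2}+\varepsilon^{-1}+(R/\varepsilon)^{1/2}\big).
$$

Take $R=\varepsilon^{1/2}$. ∎

### 6.3 The massive boson

**Proposition 6.3.** *For $m>0$, the bound (1.6) holds.*

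*Proof.* Here constants may depend on $g$ and $m$. Choose $\kappa=m$. Then $\mu=1$, $\varepsilon=\omega/m^2$ and $\lambda=\varepsilon g^2/(2\pi m)$, so that $\varepsilon+\lambda/2=\varepsilon/Z$. Both terms in (1.6) are bounded by $1/\omega$, so we may assume $\varepsilon\le1$.

Let $Q=\{\gamma\le|q|\le\gamma^{-1}\}$ and $\ell,r\ge\gamma^{-1}$. Then $\int_QD\,d\alpha=\lambda/2+O(\lambda\gamma)$, and the remaining indices $\alpha$ contribute $O(\lambda\gamma)$ to $\int D\,d\alpha$. Pairing the equation for $\Phi$ with $e$ and using (3.1) gives

$$
1=(\varepsilon+i\xi)\langle e,\Phi\rangle+\int_QD\langle w_\alpha,\rho_\alpha\Phi\rangle\,d\alpha+O(\gamma^{1/2}). \tag{6.1}
$$

We replace $\rho_\alpha\Phi$ by $u_\alpha$. Pair (4.2) with $v_\alpha:=D(q)w_\alpha/(2q\gamma)$. Since $(A-q^2)w_\alpha=0$,

$$
\int_QD\langle w_\alpha,\rho_\alpha\Phi-u_\alpha\rangle\,d\alpha=\int_Q\big\langle v_\alpha,(\varepsilon+i\xi)u_\alpha+J_\alpha B\Phi-w_\alpha\big\rangle\,d\alpha .
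$$

Split $Q$ into its intersections with the intervals $[j,j+1)$. On each piece, $\|v\|\le C\gamma^{-2}\sup D$ and $\|v\|_B\le C\lambda^{1/2}\|v\|$. The suprema of $D$ sum to at most $C\lambda$. By Lemma 4.2 and (3.1), the right side is therefore at most

$$
C\lambda\gamma^{-2}\Big(\frac{\varepsilon+|\xi|}\varepsilon+\gamma^{-2}\Big)\le C\big(\varepsilon\gamma^{-4}+|\xi|\gamma^{-2}\big).
$$

Next, (4.3) with $c=D$ gives

$$
\int_QD\langle w_\alpha,u_\alpha\rangle\,d\alpha=\tfrac\lambda2\langle e,\Phi\rangle+O(\gamma^{1/2}).
$$

Insert both estimates into (6.1) and choose $\gamma=\varepsilon^{2/9}$. This yields

$$
\big|(\varepsilon/Z+i\xi)\langle e,\Phi\rangle-1\big|\le C\big(\varepsilon^{1/9}+|\xi|\varepsilon^{-4/9}\big).
$$

Dividing by $|\varepsilon/Z+i\xi|$ proves (1.6). ∎

### 6.4 Conclusion

**The spectral function.** For real $k$, the resolvent formula (2.5) gives $|\partial_kG|\le\omega^{-2}$. Together with Proposition 6.2 at $t=0$, this shows $\omega G(\omega,k)\to i$ as $\omega\to\infty$. By Proposition 2.1(b), $G$ is a Herglotz function of $i\omega$. Hence (1.2) holds with a probability measure $\mathcal A_k$.

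**The line shape.** Let $\tilde\nu_\omega(dk):=\pi^{-1}\operatorname{Im}G(\omega,k)\,dk$. As a function of $k$, $\operatorname{Im}G$ is bounded and harmonic in the lower half-plane. So

$$
t\operatorname{Im}G(\omega,k_0-it)=\int\frac{t^2}{t^2+(k-k_0)^2}\,\tilde\nu_\omega(dk). \tag{6.2}
$$

Letting $t\to\infty$ in Proposition 6.2 shows that $\tilde\nu_\omega$ has mass one. Equivalently, the measure $M:=\int\mathcal A_k\,dk$ satisfies

$$
\int\frac{\omega}{E^2+\omega^2}\,M(dE)=\pi\qquad\text{for all }\omega>0 .
$$

By uniqueness of the Stieltjes transform in the variable $E^2$, we get $M([-\omega,\omega])=2\omega$. Thus $\nu_\omega$ is a probability measure.

Since $1_{|E|\le\omega}\le2\omega^2/(E^2+\omega^2)$, we have $\nu_\omega\le\pi\tilde\nu_\omega$. It therefore suffices to prove (1.4) for $\tilde\nu_\omega$. By (6.2) and Proposition 6.2,

$$
\tilde\nu_\omega(|k|>t)\le2\big(1-t\operatorname{Im}G(\omega,-it)\big)\le\frac{2\omega}t+C\Big(\frac\Gamma t\Big)^{1/4}.
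$$

The condition $\omega\le g^4$ means $\omega\le\Gamma$, so this gives the first bound in (1.4). By (6.2) and Proposition 6.1,

$$
\tilde\nu_\omega([k_0-t,k_0+t])\le2t\,|G(\omega,k_0-it)|\le\frac{Ct}{\omega+t}\Big(\frac{\omega+t}\Gamma\Big)^{1/16}\le C\Big(\frac t\Gamma\Big)^{1/16},
$$

which is the second. For $m=0$, Proposition 6.1 at $t=0$ gives (1.5) for every $\omega>0$.

**The momentum distribution.** By (1.2), $\mathcal A_k(\{0\})=\lim_{\omega\to0}\omega\operatorname{Im}G(\omega,k)$. This vanishes for all $k$ if $m=0$, by (1.5). It vanishes for $k\ne0$ if $m>0$, by (1.6). In these cases, (1.2) gives

$$
\mathfrak n(k)=\frac12-\frac1\pi\int_0^\infty\operatorname{Re}G(\omega,k)\,d\omega .
$$

Let $m=0$. Use (1.5) for $\omega\le\delta$ and $|\partial_kG|\le\omega^{-2}$ for $\omega>\delta$. Then

$$
|\mathfrak n(k)-\mathfrak n(k')|\le C(\delta/g^4)^{1/48}+|k-k'|/\delta .
$$

Optimizing $\delta$ gives Hölder continuity with exponent $1/49$.

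Let $m>0$. The term $(k-i\omega/Z)^{-1}$ contributes $-\frac Z2\operatorname{sgn}k$ to $\mathfrak n(k)$. By (1.6) and the same splitting, the rest is Hölder continuous in $k$. This completes the proof of both theorems. ∎

## Appendix A. Proof of Proposition 2.1

### A.1 The transfer operator

Substitute $\bar\psi=i\bar\psi'$ in (2.1). The quadratic part becomes $\bar\psi'(\partial_x+\omega+ip^2)\psi$, and the quartic part changes sign. This is the action of finitely many fermion modes evolving in the imaginary time $x$.

By Wick's theorem, its perturbation series is, up to a nonzero factor, the Dyson series of $\operatorname{Tr}e^{-LK}$, where

$$
K=\sum(\omega+ip^2):\!a^*a\!:+\frac1{2\beta\ell}\sum_{\nu,q}\frac{g^2}{q^2+m^2}\,\hat\varrho_{\nu,q}\hat\varrho_{-\nu,-q}+\text{const}.
$$

The same holds with field insertions. Here $\hat\varrho_{\nu,q}$ is $J_n(S_q)$, with $\nu=2\pi n/\beta$, restricted to the retained modes. The midpoint convention at equal $x$ corresponds to antisymmetric ordering of the quartic term. That ordering differs from the displayed symmetrized product only by a constant. Since $K$ is a finite matrix, all series are entire in $g^2$.

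For $\nu>0$, write

$$
\tfrac12(\hat\varrho\hat\varrho^*+\hat\varrho^*\hat\varrho)=\hat\varrho^*\hat\varrho+\tfrac12[\hat\varrho,\hat\varrho^*].
$$

The commutator is a linear combination of occupation numbers. For a mode with $|\omega|\le\Lambda_F-\Lambda_B$, the coefficient is $1_P(p-q)-1_P(p+q)$, which cancels between $q$ and $-q$. What remains is a one-body operator on the modes with $|\omega|>\Lambda_F-\Lambda_B$, whose coefficients are bounded independently of $\Lambda_F$.

Fix the constant by $K\Omega=0$. For large $\Lambda_F$, we then have

$$
K^*\Omega=0,\qquad\operatorname{Re}K\ge\frac\pi\beta\mathcal L(1).
$$

So $e^{-LK}\to|\Omega\rangle\langle\Omega|$ as $L\to\infty$. For $\omega>0$, the two-point function converges to $i\langle e,e^{-xK}e\rangle$ if $x>0$, and to zero if $x<0$.

The operator $K$ preserves the level. On level $r$, with $\omega=2\pi r/\beta\le\min\{\Lambda_B,\Lambda_F-\Lambda_B\}$, the frequency cutoffs play no role. Since $1/\beta=\omega/(2\pi r)$, we find $K=\omega+iA+B$ there. Taking the Fourier transform in $x$ proves (a).

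### A.2 Zero temperature

Write $B=\omega B_r$, with $B_r\ge0$ independent of $\omega$. The real part of the operator inverted in (2.5) is at least $\operatorname{Re}\omega-\operatorname{Im}k$. This gives analyticity and the two bounds in (b). Moreover,

$$
G_r=i\int_0^\infty e^{-x(\omega+ik)}\big\langle e,e^{-x(iA+\omega B_r)}e\big\rangle\,dx .
$$

The matrix element is bounded by one. So it suffices to show that it converges for each $x$.

By (3.3), the norm of $B_r$ on level $r$ is bounded uniformly in $r$, at fixed $\ell$ and $\Lambda$. The Dyson series in $B_r$ therefore converges uniformly in $r$. Its $j$-th term is a finite sum of integrals, over $j$ ordered points in $[0,x]$, of expressions

$$
r^{-j}\sum_{n_1,\dots,n_j\ge0}\Big\langle e,\prod_{i=1}^jJ_{-n_i}(h_i)J_{n_i}(h_i')\,e\Big\rangle .
$$

The matrices $h_i,h_i'$ are bounded and independent of $r$, and each $n_i=0$ carries a factor $\frac12$.

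Expand by Wick's theorem. Vacuum subgraphs vanish, because $J_n(h)\Omega=0$ for $n\ge0$. Each remaining graph is connected and has $j$ independent loop frequencies. They are bounded by $r$ and restricted only by linear inequalities with fixed coefficients, and the amplitude does not otherwise depend on them. So each graph equals an $r$-independent amplitude times $r^{-j}$ times a count of lattice points in a polytope dilated by $r$, up to boundary terms of order $r^{-1}$. This converges as $r\to\infty$. Vitali's theorem gives locally uniform convergence, which proves (b). ∎

## References

[AIM94] B. L. Altshuler, L. B. Ioffe, A. J. Millis, *Low-energy properties of fermions with singular interactions*, Phys. Rev. B 50 (1994), 14048.

[AMR05] S. Afchain, J. Magnen, V. Rivasseau, *The Hubbard model at half-filling, part III: the lower bound on the self-energy*, Ann. Henri Poincaré 6 (2005), 449.

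[BFZ97] L. Balents, M. P. A. Fisher, M. R. Zirnbauer, *Chiral metal as a ferromagnetic super spin chain*, Nucl. Phys. B 483 (1997), 601.

[BLPS26] N. Benedikter, S. Lill, M. Porta, B. Schlein, *Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit*, arXiv:2610.25262.

[BN37] F. Bloch, A. Nordsieck, *Note on the radiation field of the electron*, Phys. Rev. 52 (1937), 54.

[BNPSS21] N. Benedikter, P. T. Nam, M. Porta, B. Schlein, R. Seiringer, *Correlation energy of a weakly interacting Fermi gas*, Invent. Math. 225 (2021), 885.

[CHN24] M. R. Christiansen, C. Hainzl, P. T. Nam, *The correlation energy of the electron gas in the mean-field regime*, arXiv:2405.01386.

[CL26] G. Casadei, S. Lill, *The ground state energy of a mean-field Fermi gas in two dimensions*, arXiv:2601.00750.

[CR87] A. L. Carey, S. N. M. Ruijsenaars, *On fermion gauge groups, current algebras and Kac–Moody algebras*, Acta Appl. Math. 10 (1987), 1.

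[DDMS22] L. V. Delacrétaz, Y.-H. Du, U. Mehta, D. T. Son, *Nonlinear bosonization of Fermi surfaces: the method of coadjoint orbits*, arXiv:2203.05004.

[DR00] M. Disertori, V. Rivasseau, *Interacting Fermi liquid in two dimensions at finite temperature, I and II*, Commun. Math. Phys. 215 (2000), 251 and 291.

[FKT04] J. Feldman, H. Knörrer, E. Trubowitz, *A two dimensional Fermi liquid. Part 1: Overview*, Commun. Math. Phys. 247 (2004), 1.

[GMB26] *The Gell-Mann–Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit*, arXiv:2612.34140.

[Hal81] F. D. M. Haldane, *'Luttinger liquid theory' of one-dimensional quantum fluids. I*, J. Phys. C 14 (1981), 2585.

[HLR93] B. I. Halperin, P. A. Lee, N. Read, *Theory of the half-filled Landau level*, Phys. Rev. B 47 (1993), 7312.

[Kro35] R. de L. Kronig, *Zur Neutrinotheorie des Lichtes III*, Physica 2 (1935), 968.

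[Lee09] S.-S. Lee, *Low energy effective theory of Fermi surface coupled with U(1) gauge field in 2+1 dimensions*, Phys. Rev. B 80 (2009), 165102.

[LM22] C.-J. Lee, M. Mulligan, *Current algebra approach to 2d chiral metals*, arXiv:2204.05328.

[Mas08] V. Mastropietro, *Luttinger liquid fixed point for a 2D flat Fermi surface*, arXiv:0801.4327.

[MS10] M. A. Metlitski, S. Sachdev, *Quantum phase transitions of metals in two spatial dimensions. I*, Phys. Rev. B 82 (2010), 075127.

[Pol94] J. Polchinski, *Low-energy dynamics of the spinon-gauge system*, Nucl. Phys. B 422 (1994), 617.

[RB22] T. Ravid, T. Banks, *Exact low-energy solution for critical Fermi surfaces*, arXiv:2208.01183.

[SL14] S. Sur, S.-S. Lee, *Chiral non-Fermi liquids*, Phys. Rev. B 90 (2014), 045121.

[Vil09] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009), no. 950.
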